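\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}}

\begin{document}
\title[Infinitely many quantized singularities]{Bounded solutions of Liouville equation with infinitely many quantized singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\Delta u+e^u=4\pi\sum n_p\delta_p$ in the plane, for an arbitrary uniformly separated set of points and arbitrary positive integers $n_p$. We prove that there is a solution which is bounded apart from its logarithmic singularities if and only if the points are relatively dense and the $n_p$ are bounded. No periodicity, symmetry or parity condition is needed, and the bound depends only on the two spacing constants and the largest strength. Whenever one such solution exists, there is a continuum of mutually inequivalent ones. As a consequence we determine the separated critical divisors of Yosida's meromorphic functions of the first category.
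\end{abstract}
\maketitle

\section{Introduction}
This article is about the equation
\begin{equation}\label{eq}
\Delta u+e^u=4\pi\sum_{p\in Z}n_p\delta_p\quad\mbox{in}\quad\mathbb R^2=\C,
\end{equation}
where $Z$ is discrete and every source is quantized, that is, $n_p$ is a positive integer. The solutions are given by Liouville's formula
\begin{equation}\label{liou}
u=\log\frac{8|f'|^2}{(1+|f|^2)^2},
\end{equation}
where $f$ is meromorphic, has a critical point of multiplicity $n_p$ at each $p\in Z$, and has no other critical point. Two solutions are called equivalent if their functions $f$ differ by a M\"obius transformation.

For finitely many sources on a closed surface there are a priori estimates \cite{bt}, existence theorems \cite{bdm} and a degree formula \cite{cl}, provided the total mass avoids a critical set. For quantized sources this set is $8\pi\mathbb N$, so it contains every second value of the mass. At these values solutions may fail to exist \cite{lw}. They may also blow up at a source in the non-simple way analysed in \cite{kl,bt2}, whose model is the M\"obius family $f=\lambda(z^{n+1}-\xi)$. Wei-Zhang \cite{wz} started a detailed study of this degeneration, continued most recently in \cite{dwz}. In all of these works the total mass is bounded and the constants depend on it.

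Here we ask whether concentration and collapse can be avoided at all the sources at once, however many there are and wherever they lie. We assume that for some $d>0$
\begin{equation}\label{sep}
|p-p'|\ge d\quad\mbox{for distinct }p,p'\in Z.
\end{equation}
We call a solution \emph{bounded} if $u-S_Z\in L^\infty(\C)$, where
$$S_Z(z)=\sum_{p\in Z}2n_p\log\min\{1,4|z-p|/d\}.$$
The first theorem gives a complete answer.

\begin{thm}\label{t1}
Assume (\ref{sep}). Then (\ref{eq}) has a bounded solution if and only if there are $H$ and $N$ such that
\begin{equation}\label{dense}
\mbox{every disc of radius $H$ meets $Z$,}\qquad n_p\le N\ \mbox{ for all }p\in Z.
\end{equation}
In this case there is a solution with
\begin{equation}\label{bound}
\sup_{\C}|u-S_Z|\le C(d,H,N).
\end{equation}
\end{thm}

On the Riemann sphere, prescribed quantized sources allow only finitely many equivalence classes \cite{gold,sch}. The plane is very different.

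\begin{thm}\label{t2}
Under (\ref{sep}) and (\ref{dense}), there is a continuum of pairwise inequivalent solutions that satisfy (\ref{bound}) with the same constant.
\end{thm}

Following Yosida \cite{yos}, a meromorphic function on $\C$ is of the first category if its translates form a normal family with no constant limit. Elliptic functions are the basic examples. Favorov \cite{fav} characterized the zeros and poles of these functions. For their critical points we obtain the following.

\begin{thm}\label{t3}
A divisor $\sum n_p\delta_p$ satisfying (\ref{sep}) is the critical divisor of a function of the first category if and only if it satisfies (\ref{dense}).
\end{thm}

\begin{rem}
The metric $\frac12e^u|dz|^2$ has curvature one and cone angle $2\pi(n_p+1)$ at $p$. By (\ref{bound}) it is complete, and uniformly comparable to the Euclidean metric away from the cone points. See \cite{ere} for the compact problem, and \cite{kr} for infinitely many sources in negative curvature. In the Jackiw-Pi model \cite{jp}, where $e^u$ is the matter density, Theorem \ref{t1} gives a condensate for every Delone set of vortices. Periodic condensates go back to Olesen \cite{ol}.
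\end{rem}

\begin{rem}
Let $Z$ be a finite or infinite subset of a plane domain that satisfies (\ref{sep}) and comes within $H$ of every point of the domain. Adding sources outside the domain, we get a solution in it whose two-sided bound is independent of the domain and of the number of sources. No such bound holds for all solutions, because of the M\"obius action.
\end{rem}

\begin{rem}
The closest constructions that we know do not fix the critical points. Bishop-Lazebnik \cite{bl} place critical points up to a small quasiconformal displacement and allow additional ones. The deformations of Matsuo-Tsukamoto \cite{mt} stay in Yosida's class but move the critical points. Our results do not cover colliding sources or a variable coefficient in front of $e^u$, and they do not assert that $u$ is periodic when $Z$ is.
\end{rem}

The difficulty is that the linearization of (\ref{eq}) is never invertible on bounded functions, since the M\"obius group supplies three bounded Jacobi fields. Local errors therefore have a long range effect, and infinitely many of them must be controlled.

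We control them by discrete choices. Where $|f'/f|$ is large, a zero or a pole of $f$ has a critical point next to it. This pairing is known for random polynomials \cite{han}. Used in reverse, it lets us realize each source either by a zero or by a pole. We choose these signs so that $\log|f|$ imitates the potential of a large checkerboard. The centers and corners of its cells, where the field is weak, need separate local models, and the corner models are coupled by the discrete Cauchy-Riemann operator \cite{duf}. This leaves one error term in each cell. We remove these terms one at a time by reversing signs, and pass a small remainder to the next cell. The M\"obius symmetry makes the effect of each step summable over the plane. Passing on rounding errors is an idea from sigma-delta quantization \cite{dd}, and the logarithm that we exploit at the corners is the one behind cross-shaped free boundaries \cite{aw}. No blowup result is used.

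Section two contains the three local models, and section three places the zeros and poles. Section four reduces the problem to a $\db$ equation, and section five removes one error term. The theorems are proved in section six. Appendix A contains the linear lemmas.

\medskip
{\bf Notation:} $B(z,r)$ is an open disc and $B_r=B(0,r)$. The positive constants $C$ and $\delta$ depend only on $H$ and $N$. The Cauchy transform is $\mathcal C\tau(z)=\frac1\pi\int\tau(w)(z-w)^{-1}d^2w$, so that $\db\mathcal C\tau=\tau$.

\section{Preliminary discussions}
Until section six we assume (\ref{sep}) and (\ref{dense}), and we scale so that $d=100$. Let $R$ be a large multiple of $H_1=5H$ and let $L=\log R$. The symbol $o(1)$ refers to $R\to\infty$ and is uniform in $Z$ and in the position. The \emph{cells} are the squares $Q_j$ of side $R$ centered at $Rj$, $j\in\mathbb Z[i]$. We write $Q_j^*$ for the union of $Q_j$ and its eight neighbors.

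Put $\|\tau\|_Q=\sup_Q|\tau|+R^{-1}\mathrm{Lip}_Q\tau$. Then
\begin{equation}\label{cz}
\sup_{Q_j}|\nabla\psi|\le CL\|\db\psi\|_{Q_j^*}+\frac CR\min\Big\{\sup_{Q_j^*}|\psi|,\ \|\nabla\psi\|_{L^2(Q_j^*)}\Big\}.
\end{equation}
Indeed, near $Q_j$ the function $\psi$ is a holomorphic function plus the Cauchy transform of a cutoff of $\db\psi$. In the singular integral for the gradient of the latter, use the Lipschitz bound at distances below $1/R$ and the supremum elsewhere.

The first local model is for a source in a strong field.

\begin{lem}\label{ord}
Let $1\le n\le N$. Let $g$ be holomorphic in $B_2$, with $|g'(0)|$ large and $|g'-g'(0)|\le|g'(0)|/2$. Let $A$ be the monic multiple of the Taylor polynomial of degree $n$ of $e^{-g}$. Then
\begin{equation}\label{dip}
\log\frac{A(z)}{z^n}=-\frac n{g'(0)z}+O(|g'(0)|^{-2}),\quad|z|\ge1,
\end{equation}
and $(Ae^g)'/z^n$ is holomorphic and has no zero in $B_2$.
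\end{lem}

\pf{Lemma \ref{ord}} The $k$-th Taylor coefficient of $e^{g(0)-g}$ is $(-g'(0))^k/k!+O(|g'(0)|^{k-1})$, which gives (\ref{dip}). Since $Ae^g$ is a constant plus $O(z^{n+1})$, its derivative is divisible by $z^n$. For $1\le|z|<2$ we have $|A'|<|g'A|$. By Rouch\'e's theorem $A'+g'A$ has exactly $n$ zeros in $B_2$. $\Box$

\medskip
The second model is for a source at a saddle. Define the Hermite polynomials by $e^{\lambda\zeta-\zeta^2/2}=\sum He_k(\lambda)\zeta^k/k!$. Fix a zero $\lambda_n$ of $He_n$ and put $g_n(\zeta)=\zeta^2/2-\lambda_n\zeta$. If $t_k$ are the Taylor coefficients of $e^{g(0)-g}$, set
$$A[g]=\frac1{t_{n-1}}\sum_{k<n}t_k\zeta^k,\qquad q[g]=-\frac{t_n}{t_{n-1}}.$$
As $He_{n-1}(\lambda_n)\ne0$, these depend holomorphically on $g'$ near $g_n'$. If $q[g]=0$, then $(A[g]e^g)'=O(\zeta^n)$. In particular
$$\Psi_n:=A[g_n]e^{g_n}\quad\mbox{satisfies}\quad\Psi_n'=\zeta^ne^{g_n}.$$
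The derivative $Dq[g_n]\psi$ is the coefficient of $\zeta^n$ in $\psi e^{-g_n}/t_{n-1}$. Hence
\begin{equation}\label{dq}
Dq[g_n]1=0,\qquad Dq[g_n]\zeta=1,\qquad Dq[g_n]\frac1{\zeta-w}=-\frac{A[g_n](w)}{w^{n+1}}.
\end{equation}
Fix $\Lambda\ge1$ such that $|A[g_n]/\zeta^{n-1}-1|\le1/4$ for $|\zeta|\ge\Lambda$ and $n\le N$.

\begin{lem}\label{sad}
There are nonzero constants $\varkappa_n,\mu_n$ with the following property. Let $a,b$ be smooth, have bounded gradients and be constant on $B_{2\Lambda}$. Suppose that $a=a_\pm$ for $\pm\mathrm{Im}\,\zeta\ge C$ and $b=b_\pm$ for $\pm\mathrm{Re}\,\zeta\ge C$. Then
$$Dq[g_n]\,\mathcal C\big(\varkappa_n\Psi_n\db b-(\varkappa_n\Psi_n)^{-1}\db a\big)=\mu_n\big(b_+-b_-+i(a_+-a_-)\big).$$
\end{lem}

\pf{Lemma \ref{sad}} Write $A=A[g_n]$ and $w=x+iy$. The functions $A^2e^{g_n}w^{-n-1}$ and $e^{-g_n}w^{-n-1}$ have no residue at $0$. By (\ref{dq}) and Stokes' theorem the left side equals
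$$-\frac1{2\pi}\big(\varkappa_nI_1(b_+-b_-)-i\varkappa_n^{-1}I_2(a_+-a_-)\big),$$
where
$$I_1=\int_{x=1}\frac{A\Psi_n}{w^{n+1}}\,dy,\qquad I_2=\int_{y=1}\frac{e^{-g_n}}{w^{n+1}}\,dx.$$
It suffices to show $I_1I_2\ne0$, for then we take $\varkappa_n^2=-I_2/I_1$. On $x=1$,
$$\frac{A(w)}{w^{n+1}}=\frac1{n!\,t_{n-1}}\int_0^\infty e^{-tw}He_n(\lambda_n+t)\,dt.$$
An integration by parts gives
$$\int_{x=1}\Psi_ne^{-tw}dy=\frac1t\int_{x=1}w^ne^{w^2/2-(\lambda_n+t)w}dy=\frac{\sqrt{2\pi}}tHe_n(\lambda_n+t)e^{-(\lambda_n+t)^2/2}.$$
Since $\lambda_n$ is real, $I_1$ is a nonzero multiple of the positive number
$$\int_0^\infty He_n(\lambda_n+t)^2e^{-(\lambda_n+t)^2/2}\,\frac{dt}t.$$
Next, $I(\lambda)=\int_{y=1}e^{\lambda w-w^2/2}w^{-n-1}dx$ solves $I''-\lambda I'+nI=0$, as $He_n$ does. Since $I^{(n+1)}=\sqrt{2\pi}e^{\lambda^2/2}$, the two solutions are independent and have no common zero. So $I_2=I(\lambda_n)\neq0$. $\Box$

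\medskip
The third model treats all the sources near a minimum of $|f|$ together.

\begin{lem}\label{cen}
There are $\epsilon>0$ and $C_0$, depending only on $H$ and $N$, such that for large $\ell_0$ every square of side $C_0\ell_0$ contains a disc $B(z_0,\ell)$ with $\ell\ge\ell_0$ for which the following holds. There is a domain $U$ with
$$B(z_0,\ell)\subset U\subset B(z_0,\ell+20),\qquad\dist(\partial U,Z)\ge6.$$
Let $U^+$ be its $1$-neighborhood, $P=\prod_{p\in U}(z-p)^{n_p}$ and $m=\deg P$. Suppose $g$ is holomorphic in $U^+$ and $|g'-\alpha|\le\ell^{1/2}$ for a constant $|\alpha|\le\epsilon\ell$. Then there is exactly one monic polynomial $A$ of degree $m+1$ such that $A(z_0)=0$ and $V=(A'+g'A)/P$ is holomorphic in $U^+$. It depends holomorphically on $g'$, the function $V$ has no zero in $U^+$, and
\begin{equation}\label{out}
\Big|\frac A{(z-z_0)P}-1\Big|\le\frac1{100},\qquad\Big|\frac{(z-z_0)A'}A-m\Big|\le\frac m{100}\qquad\mbox{outside }U.
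\end{equation}
\end{lem}

\pf{Lemma \ref{cen}} In this proof the implied constants do not depend on $\epsilon$.

{\bf Step one: the domain.} The density of a square is the sum of the $n_p$ in it divided by its area. For large squares it lies between $\delta$ and $C$. Cut the square into $k^2$ equal squares, and pass to one of them if its density is larger by $1/k$. After at most $Ck$ steps this stops, at a square of side $2\ell$ whose center we take as $z_0=0$. The densities of its $k^2$ pieces differ from its own by at most $2/k$ on average.

Push the circle $|z|=\ell$ outward by $15$ near each source within distance $7$ of it. As $d=100$, this gives a star-shaped $U$ whose boundary $\Gamma$ is a radial graph of bounded slope at distance at least $6$ from $Z$. If $k$ is large in terms of $\epsilon$, then
\begin{equation}\label{unif}
\sum_{p\in U,\ |p-z|>1}\frac{n_p}{z-p}=\frac m{\ell^2}\bar z+O(\epsilon\ell),\quad z\in\bar U.
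\end{equation}
Indeed, the sources within $\epsilon\ell$ of $z$ contribute $O(\epsilon\ell)$, and the others form a Riemann sum for a uniformly charged disc. Also $\delta\ell^2\le m\le C\ell^2$.

{\bf Step two: an a priori estimate.} Let $A$ be any polynomial of degree at most $m+1$ with $A(0)=0$ and $V$ holomorphic. Put $Y=A/(zP)$ and $Y_\infty=Y(\infty)$. For $z\in\Gamma$,
\begin{equation}\label{Y}
Y(z)=\int_0^1\frac{(Pe^g)(tz)}{(Pe^g)(z)}V(tz)\,dt.
\end{equation}
We have $\log|P|\le\sum_{p\in U}n_p\log\max\{1,|z-p|\}$, with equality on $\Gamma$. Integrating (\ref{unif}) along the ray, we see that the quotient in (\ref{Y}) has modulus at most $e^{-m(1-t)/4}$. Thus $\sup_\Gamma|Y|\le4m^{-1}\sup_U|V|$.

Define $\beta$ on $\Gamma$ by $1+z(P'/P+g')=m(1+\beta)$. Then $V=zY'+m(1+\beta)Y$. Now $V$ is holomorphic inside $\Gamma$ and $Y$ is holomorphic outside. Taking Cauchy integrals and letting $z$ tend to $\Gamma$ from inside, we get
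$$V(z)=m(1+\beta(z))Y_\infty+\frac m{2\pi i}\int_\Gamma\frac{\beta(w)-\beta(z)}{w-z}Y(w)\,dw.$$
By (\ref{unif}), $|\beta|\le C\epsilon$. The term $z(g'-\alpha)/m$ of $\beta$ and its derivative are $O(\ell^{-1/2})$. The rest of $\beta$ has increments at most $C\min\{\epsilon,(|w-z|/\ell)^{1/2}\}$, because
$$\sum_{p\in U}\frac1{|z-p||w-p|}\le C\log\frac{8\ell}{|w-z|}.$$
So the kernel above has integral $O(\sqrt\epsilon)$ in absolute value. For small $\epsilon$ we conclude that
\begin{equation}\label{V}
\sup_U|V-mY_\infty|\le C\sqrt\epsilon\,m|Y_\infty|.
\end{equation}

{\bf Step three: conclusion.} Once $Y_\infty$ is fixed, we have $m$ linear equations for $m$ coefficients of $A$. By (\ref{V}) the homogeneous system has only the zero solution. This gives existence, uniqueness and holomorphic dependence for $Y_\infty=1$.

For $1-t\le1/\ell$ the quotient in (\ref{Y}) is $\exp(-m(1-t)(1+O(\epsilon)))$. Hence $Y=1+O(\sqrt\epsilon)$ on $\Gamma$, and there $zA'/A=V/Y-zg'=m(1+O(\sqrt\epsilon))$. The maximum principle gives (\ref{out}). Finally $V\ne0$ in $U$ by (\ref{V}), and in $U^+\setminus U$ because $|A'/A|>2|g'|$ there. $\Box$

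\section{Location of zeros and poles}
Let $\sigma_j=(-1)^{\mathrm{Re}\,j+\mathrm{Im}\,j}$. We call $Q_j$ black if $\sigma_j=1$ and white otherwise. For a small constant $\kappa>0$, fixed below, put $\rho=\sigma_j\kappa$ on $Q_j$. Let $\omega$ be the solution of $\Delta\omega=2\pi\rho$ that vanishes on the sides of all cells, obtained by odd reflection, and let $\Omega=2\partial\omega$. Then $\db\Omega=\pi\rho$, and $\Omega$ oscillates by $O(L)$ on discs of bounded radius.

Let $o$ be a corner and $e$ a unit vector pointing from $o$ to the center of an adjacent white cell. We have
\begin{align}
\delta\dist(z,\mbox{centers and corners})&\le|\Omega(z)|\le CR,\label{o1}\\
\Omega(z)&=\sigma_j\pi\kappa\,\overline{(z-Rj)}+O(|z-Rj|^3R^{-2}),\label{o2}\\
\Omega(z)&=4\kappa e^{-2}(z-o)\log\frac R{|z-o|}+O(|z-o|),\label{o3}\\
-\sigma_j\omega(z)&\ge\delta\dist(z,\mbox{corners})^2.\label{o4}
\end{align}
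Here (\ref{o2}) holds in $Q_j$, (\ref{o3}) in $B(o,R/2)$, and (\ref{o4}) on the diagonals of $Q_j$.

For (\ref{o2}), note that the remainder is holomorphic and has the symmetry of the square. For (\ref{o3}), note that $\Omega(o)=0$, so up to $O(|z-o|)$ the function $\Omega$ equals $-(z-o)\int\rho(w)(w-o)^{-2}d^2w$, taken over $|z-o|<|w-o|<R$. In a black cell centered at $0$, the maximum principle and Hopf's lemma show that $\omega_x$ has the sign of $x$ and $\omega_y$ has the sign of $y$, and that $\nabla\omega\neq0$ on the open sides. This gives (\ref{o1}) by scaling. Comparison with $\cos(\pi x/R)\cos(\pi y/R)$ gives (\ref{o4}).

We divide the sources into three kinds.
\begin{itemize}
\item Within $H$ of each corner choose one \emph{corner source} $s$. Write $e_s$ for the vector $e$ of that corner, and put
$$K=4\kappa L,\qquad\zeta=\zeta_s=\sqrt K(z-s)/e_s.$$
\item Apply Lemma \ref{cen} with $\ell_0=R^{1/10}$ to a square centered at $Rj$. This gives $z_j,\ell_j,U_j,m_j$. The sources in $U_j$ are \emph{central}.
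\item All other sources are \emph{ordinary}.
\end{itemize}
Fix $\kappa=\kappa(H,N)$ so small that
\begin{equation}\label{kap}
\kappa H_1^2\le\tfrac12,\qquad\pi\kappa C_0\le\epsilon,\qquad\pi\kappa C_0^2\ell_0^2\le m_j/2500.
\end{equation}
Let $A_j$ be the polynomial of Lemma \ref{cen} for $g'=\alpha_j:=\pi\kappa\,\overline{(z_j-Rj)}$. Given signs $\sigma_p=\pm1$ for the ordinary sources, consider the divisor
$$\nu=\sum_{p\ \mathrm{ordinary}}\sigma_pn_p\delta_p+\sum_s(n_s-1)\delta_s+\sum_j\sigma_j\,\mathrm{div}A_j.$$

We choose the signs as follows. In each cell pick a source $p_j$ within $H$ of $Rj-R/4$, and \emph{prescribe the signs $\sigma_{p_j}$ arbitrarily}. Cut the cells into small squares of side $H_1$. Each contains at least two sources. Let $W_j$ be the union of the small squares that meet $U_j$, and give the ordinary sources in $W_j$ the sign $\sigma_j$. Let $\nu^*$ equal $\nu$ on $W_j$ and have constant density on $Q_j\setminus W_j$, with $\nu^*(Q_j)=\sigma_j\kappa R^2$. This density is $\sigma_j\kappa+O(\ell_0^2/R^2)$.

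Along a horizontal row $(S_k)_{k\in\mathbb Z}$ of small squares define $t_0=0$ and $t_{k+1}-t_k=(\nu-\nu^*)(S_k)$. Moving away from $k=0$ in either direction, give all undecided sources of the next square the sign that moves the running sum toward zero. Squares in $W_j$ do not change the sum. Squares containing some $s$ or $p_j$ change it by $O(1)$, and they are $\delta R$ apart. Every other square changes it in the chosen direction by an amount between $1$ and $C$. Therefore $|t_k|\le C$.

Put $y_j=Rj+R/4$ and $D_j=B(y_j,R/10)$. This disc is at distance at least $\delta R$ from the sides and diagonals of $Q_j$. A block of $k\times k$ small squares in $D_j$ contains at least $2k^2$ sources, while its $\nu$-measure is at most $k^2+Ck$ in absolute value. Taking $k$ large we obtain:
\begin{equation}\label{avail}
\begin{array}{l}
\mbox{for either sign, each point of $D_j$ is within $C$ of a group}\\
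\mbox{of sources of that sign whose strengths add up to $N!$.}
\end{array}
\end{equation}

Let $\mathcal H_j$ be the span of $(R/(z-y_j))^k$, $1\le k\le M$, where $M=M(N)$ is fixed in Appendix A. Its norm is $|h|=\sup\{|h(z)|:|z-y_j|\ge R/100\}$. Let $\theta_j$ be a cutoff that equals $1$ on $B(y_j,0.08R)$, is supported in $B(y_j,0.09R)$, is constant on every $B(p,3)$, and satisfies $|\nabla\theta_j|+|\nabla^2\theta_j|\le C/R$. The error terms mentioned in the introduction are the functions $h\db\theta_j$ with $h\in\mathcal H_j$.

\begin{prop}\label{ref}
There is a function $F$, the product of a meromorphic function with divisor $\nu$ and a smooth function without zeros, such that
$$\db\log F=-\sum_jh_j\db\theta_j,\qquad h_j\in\mathcal H_j,\quad|h_j|\le CRL.$$
Let $E$ be $\partial\log F$, with $\sigma_pn_p/(z-p)$ subtracted on $B(p,3)$ for each ordinary $p$. Then:
\begin{enumerate}
\item[(a)] Outside the $U_j$ and the unit discs about the sources, $\log|F|=\omega+O(RL)$.
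\item[(b)] Outside the $U_j$ and the discs $B(s,L^2)$, $\delta L^2\le|E|\le CR$. At distance at least $R^{1/2}$ from the $z_j$ and at least $1$ from the corner sources, $E=\Omega+O(L)$.
\item[(c)] For ordinary $p$, $|E(p)|\ge\delta L$, and $|E-E(p)|\le|E(p)|/8$ on $B(p,2)$.
\item[(d)] In $U_j^+$, $F^{\sigma_j}=A_je^g$ with $g'=\alpha_j+O(L)$.
\item[(e)] With $n=n_s$, the function $F/\zeta^{n-1}$ equals $\varkappa_n$ at $s$, and in $B(s,2L^2)$
$$E=\frac{\sqrt K}{e_s}\Big(\frac{n-1}\zeta+g_n'(\zeta)+O\Big(\frac{|\zeta|\log L}L\Big)\Big).$$
\end{enumerate}
\end{prop}

\pf{Proposition \ref{ref}} Let $\mathrm a_k$ be the normalized area measure of $S_k$. Then $\nu-\rho=\sum\nu_j$, where
$$\nu_j=(\nu^*-\rho)|_{Q_j}+\sum_{S_k\subset Q_j}\big[(\nu-\nu^*)|_{S_k}+t_k\mathrm a_k-t_{k+1}\mathrm a_{k+1}\big]$$
and the sum runs over all rows. The first term has mass zero and total variation $O(\ell_0^2)$. Each bracket has mass zero, bounded variation and support of bounded diameter.

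Let $\Pi_j(z)=\int\log(z-w)\,d\nu_j(w)$. Its real part and its derivative are single valued. Outside $Q_j^*$ it has a branch of size $O(R)$ that vanishes at infinity. Choose $h_j\in\mathcal H_j$ with $|h_j|\le CR$ and $\Pi_j+h_j=O(R^4|z-y_j|^{-3})$ there. Then $\Omega+\sum(\Pi_j'+h_j')$ converges to a meromorphic function whose residues are given by $\nu$. Exponentiate a primitive and multiply by $\exp(-\sum\theta_jh_j)$. For a suitable constant of integration the result $F$ satisfies
$$\log|F|=\omega+\sum_j\mathrm{Re}\,(\Pi_j+(1-\theta_j)h_j),$$
and (a) follows.

A bracket at distance $r$ contributes $O((1+r)^{-2})$ to $E$. The ring $W_j\setminus B(z_j,\ell_j)$ has bounded width and contributes $O(L)$. Hence in $Q_j$, after omitting $(n_s-1)/(z-s)$ near a corner source,
\begin{equation}\label{field}
E=\Omega+\sigma_j\Big(\frac{A_j'}{A_j}-\kappa\int_{B(z_j,\ell_j)}\frac{d^2w}{z-w}\Big)+O(L).
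\end{equation}
So at $s$ a branch of $\log(F/\zeta^{n-1})$ is $O(RL)$, and its derivative is $O(L)$. By Lemma \ref{interp} with $\tau=0$, we can multiply $F$ by some $e^\psi$ so that these two numbers become $\log\varkappa_n$ and $-\lambda_n\sqrt K/e_s$. This preserves (a) and (\ref{field}), and now $|h_j|\le CRL$.

The integral in (\ref{field}) equals $\pi\overline{(z-z_j)}$ inside the disc and $\pi\ell_j^2/(z-z_j)$ outside. With (\ref{o2}) this proves (d). Outside $U_j$ and for $r=|z-z_j|\le2R^{1/2}$, (\ref{out}) and (\ref{kap}) give
$$E=\sigma_j\frac{\pi\kappa r^2+m_j}{z-z_j}(1+\vartheta),\qquad|\vartheta|\le\frac1{20}.$$
For $r\ge R^{1/2}$ we have $E=\Omega+O(L)$. With (\ref{o1}) this proves (b), and also (c) outside the discs $B(s,L^2)$.

By (\ref{o3}) and (\ref{field}), the function
$$\frac{F'}F-\frac{n-1}{z-s}-Ke_s^{-2}(z-s)-\sum_{0<|p-s|<4L^2}\frac{\sigma_pn_p}{z-p}$$
is holomorphic and $O(L^2\log L)$ in $B(s,3L^2)$. So its derivative is $O(\log L)$ in $B(s,2L^2)$. The last sum, with the polar term removed as in the definition of $E$, differs from its value at $s$ by $O(|z-s|\log L)$. This proves (e). The remaining case of (c) follows, since $|p-s|\ge100$. $\Box$

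\section{Reduction to a $\db$ equation}
The \emph{cores} are the discs $B(p,2)$ for ordinary $p$, the sets $U_j^+$, and the discs $\{|\zeta_s|<2\Lambda\}$.

Take at most $R^{1.36}$ sources in $B(y_j,0.06R)$ with $\sum\sigma_pn_p=0$, and let $\Phi=\prod(z-p)^{-2\sigma_pn_p}$ over these sources. Let $J_j$ equal $\Phi$ in $B(y_j,0.07R)$ and $\exp(\theta_j\log\Phi)$ elsewhere, where $\log\Phi(\infty)=0$. We call $J_j$ a \emph{reversal} in $D_j$. Multiplication by $J_j$ reverses the signs of the chosen sources, and from now on $\sigma_p$ means the current sign. A sum $\sum|z-p|^{-1}$ over $k$ sources at distance at least $1$ from $z$ is $O(\sqrt k)$. So $E$ changes by $O(R^{0.68})$, and only in $D_j$, where $|E|\ge\delta R$.

We call $G=FJe^\psi$ \emph{admissible} if $J$ is a product of reversals in distinct cells, and $\psi\in C^1$ is holomorphic in the cores with
$$|\nabla\psi|\le\log L,\qquad|\psi(s)|\le2\ \mbox{ for all corner sources }s.$$

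We now insert the local models into an admissible $G$. In the core of $s$ write $G=\varkappa_n\zeta^{n-1}e^g$. By (e), $dg/d\zeta=g_n'+o(1)$. Put
$$r_s=\log\frac{A[g]}{\zeta^{n-1}},\qquad q_s(G)=\frac{R\sqrt K}{e_s}\,q[g].$$
Let $\chi_s$ equal $1$ on $B(s,R/20)$, be supported in $B(s,R/10)$, and otherwise have the properties of $\theta_j$. Set $G_1=G\exp(\sum\chi_sr_s)$. Where a cutoff equals $1$, such a factor is read as a rational function.

Next write $G_1^{\sigma_p}=(z-p)^{n_p}e^g$ near an ordinary source, and $G_1^{\sigma_j}=A_je^g$ in $U_j^+$. By (c) and (d), Lemmas \ref{ord} and \ref{cen} apply and give polynomials $A$. Put
$$r_p=\sigma_p\log\frac A{(z-p)^{n_p}},\qquad r_j=\sigma_j\log\frac A{A_j}.$$
Let $\chi_p$ and $\chi_j$ be cutoffs with bounded derivatives that equal $1$ on the corresponding core and are supported in its $1$-neighborhood. With $B$ running over all three kinds of index, define
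$$\hat G=G\exp\Big(\sum_B\chi_Br_B\Big),\qquad T_0(G)=-\sum_Br_B\db\chi_B.$$
The functions $r_B$ and $q_s$ depend only on the logarithmic derivative of $G$ in the cores.

There is one condition $q_s=0$ for each corner. To meet these we introduce one unknown $c_j$ for each cell, through two partitions of unity. Join each center $Rj$ to the four corner sources of its cell. The segments from white centers cut the plane into regions, one for each black cell. The segments from black centers give one region for each white cell.

In both decompositions, reassign a slight enlargement of each of the following sets to a single region that it meets: the discs $B(p,3)$ for ordinary $p$, the $2$-neighborhoods of the $U_j$, and the discs $\{|\zeta_s|<3\Lambda\}$. Then mollify the indicator functions at scale $K^{-1/2}$. This gives functions $\phi_j$ with $|\nabla^k\phi_j|\le CK^{k/2}$ for $k\le2$. Each $\phi_j$ is identically $0$ or $1$ on each of the listed sets and on each disc $D_k$, and the $\phi_j$ of either color add up to $1$.

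Let $\Sigma_\pm$ be the set where $0<\phi_j<1$ for some $j$ with $\sigma_j=\pm1$. Then $\Sigma_+$ lies within $10$ of the white segments or within $C\ell_0$ of the white centers. In $B(s,50)$ it lies within $CK^{-1/2}$ of these segments. The same holds for $\Sigma_-$ and the black segments.

Put $\gamma=1/(R\sqrt K)$. For $c=(c_j)$ with $|c_j|\le2\gamma$ set
\begin{equation}\label{f}
a=\sum_{\sigma_j=1}c_j\phi_j,\qquad b=\sum_{\sigma_j=-1}c_j\phi_j,\qquad f=\frac{\hat G+a}{1+b\hat G}.
\end{equation}
Differentiation gives
\begin{equation}\label{df}
df=\frac{(1-ab)\hat G}{(1+b\hat G)^2}\Big(d\log\hat G-\frac{(\hat G+a)\,db-(\hat G^{-1}+b)\,da}{1-ab}\Big).
\end{equation}
Accordingly we define
$$T_1(G,c)=\frac{(\hat G+a)\db b-(\hat G^{-1}+b)\db a}{1-ab},\qquad\mathcal E(G,c)=\db\log G-T_0(G)-T_1(G,c).$$
These functions vanish in the cores.

\begin{lem}\label{est}
Let $G$ be admissible. Let $\varphi\in C^1$ be holomorphic in the cores, and let $D$ denote the derivative along $Ge^{t\varphi}$ at $t=0$.
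\begin{enumerate}
\item[(i)] $\|T_0(G)\|_\C\le C/L$ and $\|DT_0\varphi\|_{Q_j}\le CL^{-2}\sup|\varphi'|$, the supremum being over the cores that meet $Q_j^*$.
\item[(ii)] $Dq_s\varphi=R\sqrt Ke_s^{-1}Dq[g_n]\varphi+o(R)\sup|\varphi'|$, the supremum being over the core of $s$. If $\varphi$ is holomorphic in $B(s,1)$, then $Dq_s\varphi=R\varphi'(s)+o(R)\sup_{B(s,1)}|\varphi'|$.
\item[(iii)] On $\Sigma_\pm$ we have $|\nabla\log\hat G|\le CR$ and $|\hat G|^{\mp1}\le Ce^{-\delta|\zeta_s|^2}+R^{-10}$, where $s$ is the nearest corner source. Consequently $\|T_1(G,c)\|_\C\le C/R$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{est}} For $|\zeta|\ge\Lambda$ we have $|r_s|\le C/|\zeta|$ and $|Dr_s\varphi|\le CK^{-1/2}|\zeta|^{-1}\sup|\varphi'|$. So the corner terms in (i) carry a factor $R^{-2}$. Also the variation of $G_1'/G_1$ in the other cores is $O(\sup|\varphi'|)$.

By (c), Lemma \ref{ord} still applies when $g'$ is changed by at most $|E(p)|/10$, and it gives $r_p=O(1/|E(p)|)$ for $|z-p|\ge1$. By Cauchy's estimate, the derivative of $r_p$ with respect to $g'$ is $O(|E(p)|^{-2})=O(L^{-2})$. In the same way Lemma \ref{cen} shows that the derivative of $r_j$ is $O(\ell_0^{-1/2})$. Since $r_j=0$ when $g'=\alpha_j$, we get $r_j=O(L\ell_0^{-1/2})$ outside $U_j$. This proves (i).

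The first part of (ii) follows from the continuity of $Dq$. The second follows from (\ref{dq}) and Taylor's formula.

For (iii), first let $|z-s|\le L^2$. Integrating (e) along a path that avoids the unit discs about the ordinary sources, we get
$$\log|\hat G|=\tfrac12\mathrm{Re}\,\zeta^2+o(|\zeta|^2)+O(|\zeta|).$$
Moreover $\pm\mathrm{Re}\,\zeta^2\ge|\zeta|^2/2-C$ on $\Sigma_\pm$. For $|z-s|\ge L^2$, (a) and (b) give $\log|\hat G|=\omega+O(L|z-s|)$. So (\ref{o4}) gives $\pm\log|\hat G|\ge\delta L^4$ on $\Sigma_\pm$. The gradient bound follows from (b) and (e). Finally $|\nabla a|+|\nabla b|\le C/R$, and the second derivatives of $a$ and $b$ are $O(\sqrt K/R)$. $\Box$

\begin{prop}\label{red}
Let $G$ be admissible and $|c_j|\le\gamma$. Suppose $\mathcal E(G,c)=0$ and $q_s(G)=0$ for all $s$. Then the function $f$ in (\ref{f}) is meromorphic, and (\ref{liou}) is a solution of (\ref{eq}) with $|u-S_Z|\le C(H,N,R)$.
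\end{prop}

\pf{Proposition \ref{red}} The map $f$ is $C^1$ with values in the Riemann sphere, and it is meromorphic by (\ref{df}).

Remove from $\C$ the discs $B(p,3/2)$ for ordinary $p$, the sets $U_j$ and the discs $\{|\zeta_s|<3\Lambda/2\}$. On what remains, $\log|\hat G|$ and $\partial\log\hat G$ are bounded in terms of $H,N,R$. Also $|\partial\log\hat G|\ge1$ there. This follows from (\ref{out}) in $U_j^+$, from
$$\partial\log\hat G=\sqrt Ke_s^{-1}\big(\zeta^n/A[g_n]+o(|\zeta|)\big)$$
in $B(s,2L^2)$, and from (b) elsewhere. The last fraction in (\ref{df}) is $O(1/R)$. So $|f'|/(1+|f|^2)$ is bounded above and below on this set.

On a removed set $a$ and $b$ are constant, so $f^{\pm1}$ is the image of $Ae^g$ under a M\"obius map from a fixed compact family. The zeros of $(Ae^g)'$ there are exactly the sources, with multiplicities $n_p$. For ordinary and central sources this is Lemmas \ref{ord} and \ref{cen}. For a corner source it follows from $q_s=0$ and comparison with $\Psi_n'$ by Rouch\'e's theorem. Apply the maximum principle to $Ae^g$, to $(Ae^g)'/\prod(z-p)^{n_p}$ and to its reciprocal. This extends the bound to the removed sets. $\Box$

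\medskip
We can solve these equations up to one error term in each cell.

\begin{prop}\label{first}
There is an admissible $G_0=Fe^{\psi_0}$ with $|\nabla\psi_0|\le C$, $\psi_0(s)=0$, $q_s(G_0)=0$ and
$$\mathcal E(G_0,0)=-\sum_jh_j\db\theta_j,\qquad h_j\in\mathcal H_j,\quad|h_j|\le CRL.$$
\end{prop}

\pf{Proposition \ref{first}} Consider $C^1$ functions $\psi$ that vanish at the corner sources and are holomorphic in the cores and in the discs $B(s,1)$. Use the norm $\sup|\nabla\psi|$. For $\psi$ in the ball of radius $\log L$, let $\tilde\psi$ be given by Lemma \ref{interp} with
$$\tau=T_0(Fe^\psi),\qquad\tilde\psi(s)=0,\qquad\tilde\psi'(s)=\psi'(s)-R^{-1}q_s(Fe^\psi).$$
By (e), $q_s(F)=O(R\log L/\sqrt L)$. So Lemma \ref{est} shows that $\psi\mapsto\tilde\psi$ sends $0$ to a function of norm $O(1)$, and that it has Lipschitz constant $CL\cdot L^{-2}+o(1)$. Its fixed point is $\psi_0$. $\Box$

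\section{Removing one error term}
First we trade a large error term for a reversal and a small remainder.

\begin{lem}\label{syn}
Let $G$ be admissible with no reversal in $D_j$, and let $h\in\mathcal H_j$ with $|h|\le R^{1.01}$. Then there is a reversal $J_j$ such that
$$\mathcal E(GJ_j,c)=\mathcal E(G,c)+h\db\theta_j+\tau,$$
where $\tau$ is supported in $D_j$, vanishes in the cores and satisfies $\|\tau\|_\C\le CR^{-1.3}$.
\end{lem}

\pf{Lemma \ref{syn}} Take $y_j$ as the origin and let $r=0.01$ or $r=0.04$. Suppose $h$ is holomorphic for $|z|>rR$, vanishes at infinity and is bounded by $\Xi\ge1$. Let $\vartheta$ be a smooth radial function that rises from $0$ to $1$ between the radii $(r+0.005)R$ and $(r+0.015)R$. For $|z|\ge(r+0.03)R$ we have $h=\mathcal C(h\db\vartheta)$.

Let $\Xi\ll k\ll R^2$, and replace this integral by its Riemann sum on the square grid of mesh $R/\sqrt k$. The integrand is smooth at scale $R$, so by Poisson summation the error is $O(\Xi/k^2)$. Put
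$$\xi(w)=\frac{R^2\,h(w)\db\vartheta(w)}{4\pi N!\,k}.$$
Then $|\xi|+R|\nabla\xi|\le CR\Xi/k$. The term of the Riemann sum at the grid point $w$ is
$$\frac{4N!\,\xi(w)}{z-w}=2N!\log\frac{z-w+\xi(w)}{z-w-\xi(w)}+O(\Xi^3/k^3).$$
For each of the $O(k)$ grid points in the support, use (\ref{avail}) to reverse a negative group near $w-\xi(w)$ and a positive group near $w+\xi(w)$. The maps $w\mapsto w\pm\xi(w)$ are close to isometries and the mesh is large, so these groups are disjoint. They lie in $rR<|z|<(r+0.02)R$. Displacing a group by $O(1)$ costs $O(1/R)$. Hence the resulting product $\Phi$ satisfies
$$|\log\Phi-h|\le C\Big(\frac kR+\frac{\Xi^3}{k^2}\Big),\qquad|z|\ge(r+0.03)R.$$

Apply this with $r=0.01$, $\Xi=R^{1.01}$ and $k=R^{1.35}$. The error is $O(R^{0.35})$. Apply it again to that error, with $r=0.04$ and $k=R^{0.7}$. Altogether $O(R^{1.35})$ sources are reversed, and $|\log\Phi-h|\le CR^{-0.3}$ for $|z|\ge0.07R$. Thus $\db\log J_j=\log\Phi\,\db\theta_j$ differs from $h\db\theta_j$ by $O(R^{-1.3})$ in norm.

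The reversal does not change $T_1$. By (\ref{dip}), for $p\in D_j$ we have
$$r_p=-\frac{n_p}{E_p(z-p)}+O(R^{-2})$$
\emph{for either sign $\sigma_p$}, where $E_p$ is the regular part of $G'/G$ at $p$. Since $|E_p|\ge\delta R$ and $E_p$ changes by $O(R^{0.68})$, the change of $T_0$ is $O(R^{-1.32})$. $\Box$

\medskip
Next we remove $\tau$. Consider pairs $v=(\varphi,x)$, with $\varphi$ holomorphic in the cores and $x=(x_k)_{k\in\mathbb Z[i]}$. They act by $(G,c)\mapsto(Ge^\varphi,c+\gamma x)$. Put
\begin{align*}
[v]_k&=R\sup_{Q_k}|\nabla\varphi|+R\|\db\varphi\|_{Q_k}+|x_{k+1+i}-x_k|+|x_{k+1-i}-x_k|,\\
|v|_k&=\sup_{Q_k}|\varphi|+|x_k|+[v]_k.
\end{align*}

\begin{prop}\label{corr}
Let $\eta=R^{-1/4}$. Let $G=G_0Je^\psi$ be admissible, and suppose
\begin{equation}\label{small}
|\psi|+R|\nabla\psi|\le\eta,\qquad|c_k|\le\eta\gamma,\qquad\mathcal E(G,c)=0\ \mbox{ outside }\textstyle\bigcup_kD_k.
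\end{equation}
Let $\tau$ be as in Lemma \ref{syn}, and let $Q_l$ be adjacent to $Q_j$. Then there are $v=(\varphi,x)$ and $h\in\mathcal H_l$ such that
$$\mathcal E(Ge^\varphi,c+\gamma x)=\mathcal E(G,c)-\tau-h\db\theta_l,\qquad q_s(Ge^\varphi)=q_s(G)\ \mbox{ for all }s,$$
and
\begin{equation}\label{decay}
|h|\le R^{-0.29},\qquad|v|_k\le R^{-0.29}(1+|k-l|)^{-5/2}.
\end{equation}
\end{prop}

\pf{Proposition \ref{corr}} Let $w_k=1+|k-l|$ and $w_s=1+|s/R-l|$. A \emph{datum} is a pair $(\beta,\mathsf k)$, where $\beta$ is a Lipschitz function vanishing in the cores and $\mathsf k$ is a sequence indexed by the corner sources. We use the norms
\begin{align*}
\|v\|^2&=\sum_k\big(w_k^5|v|_k^2+w_k^7[v]_k^2\big),\\
\|(\beta,\mathsf k)\|&=L\Big(\sum_kw_k^7\|\beta\|_{Q_k}^2\Big)^{1/2}+\Big(\sum_sw_s^7|\mathsf k_s|^2\Big)^{1/2}.
\end{align*}
Let $\mathcal L$ be the derivative at $v=0$ of $v\mapsto\big(R\mathcal E(Ge^\varphi,c+\gamma x),(q_s(Ge^\varphi))_s\big)$. If $c$ is replaced by $0$, this derivative becomes
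$$\mathcal L_0v=\big(R\db\varphi-R\,DT_0\varphi-\Theta x,\ (Dq_s\varphi)_s\big),$$
where
$$\Theta x=K^{-1/2}\big(\hat G\,\db X_--\hat G^{-1}\db X_+\big),\qquad X_\pm=\sum_{\sigma_k=\pm1}x_k\phi_k.$$

{\bf Step one: the operator $\mathcal L_0$.} We claim that
\begin{equation}\label{lin}
\mathcal L_0v+(Rh\db\theta_l,0)=(\beta,\mathsf k)
\end{equation}
has a solution, linear in the datum, with $\|v\|+|h|\le CL\|(\beta,\mathsf k)\|$. Let the datum have norm $1$. By a Neumann series it suffices to solve (\ref{lin}) up to a datum of norm $o(1)$.

For integers $m$, the integral $\int(z-y_l)^m\db\theta_l\,d^2z$ equals $-\pi$ if $m=-1$ and $0$ otherwise. So there is $h_1\in\mathcal H_l$ with $|h_1|\le C/L$ such that $\beta_1=\beta-Rh_1\db\theta_l$ has zero integral against $1,z,z^2$. Put $\varphi_1=R^{-1}\mathcal C\beta_1$. Lemma \ref{wt}, after scaling, and (\ref{cz}) give $\|(\varphi_1,0)\|\le C$.

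For a corner source $s$ let
$$\mathcal Dx(s)=\sum_ke_{sk}x_k.$$
The sum runs over the four cells at that corner, and $e_{sk}$ is the unit vector from the corner to $Rk$. By Lemma \ref{disc} there are $x$ and $h_2\in\mathcal H_l$, with $h_2=O(z^{-5})$ at infinity and $\|(0,x)\|+|h_2|\le C$, such that
$$\mu_{n_s}e_s^{-2}\,\mathcal Dx(s)+Rh_2'(s)=\mathsf k_s-Dq_s\varphi_1.$$
Let $\Theta_sx$ be $\Theta x$ times a cutoff that equals $1$ on $B(s,1)$ and is supported in $B(s,2)$. Define $h=h_1+h_2$ and
$$\varphi=\varphi_1+(1-\theta_l)h_2+R^{-1}\sum_s\chi_s\,\mathcal C\Theta_sx.$$

Let $\Delta_s$ be the sum of the moduli of the two diagonal differences of $x$ across $s$. By Lemma \ref{est}(iii), $|\Theta_sx|\le C\Delta_se^{-\delta|\zeta|^2}$ and $\|\Theta_sx\|_\C\le C\Delta_s$. So the gradient of $\mathcal C\Theta_sx$ is $O(L\Delta_s)$ everywhere. In the cores it is $O(\Delta_s)$, because $\Theta_sx$ vanishes for $|\zeta|<3\Lambda$ and outside $B(s,2)$. In particular $\|v\|\le CL$.

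The error in the first component of (\ref{lin}) is
$$\sum_s(\mathcal C\Theta_sx)\db\chi_s-\Big(\Theta-\sum_s\Theta_s\Big)x-R\,DT_0\varphi.$$
By Lemma \ref{est}, the three terms have norms $O(LR^{-2})$, $O(Le^{-\delta K})$ and $O(1/L)$ as data. All three are $o(1)$.

For the second component, note that $\hat G\to\varkappa_n\Psi_n$ locally uniformly in $\zeta$, by (e) and (\ref{small}). The Gaussian bound and Lemma \ref{sad} therefore give
$$R^{-1}Dq_s\,\mathcal C\Theta_sx=\mu_{n_s}e_s^{-2}\,\mathcal Dx(s)+o(1)\Delta_s.$$
Here we used that the white cells lie in the directions $\pm e_s$ and the black cells in the directions $\pm ie_s$. Also $Dq_sh_2=Rh_2'(s)+o(1)w_s^{-6}$ by Lemma \ref{est}(ii). So this error is $o(1)$ too, and the claim follows.

{\bf Step two: the M\"obius symmetry.} By Lemma \ref{est}(iii) and Cauchy's estimate, $(\mathcal L-\mathcal L_0)v$ is bounded on $Q_k$ by $C\eta$ times the sum of $|v|_{k'}$ over $|k'-k|\le C$. This is not enough, because $|v|_k$ carries a smaller weight than the data do. We need a bound in terms of $[v]_{k'}$.

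Call $v$ \emph{constant} if $\varphi$ is constant and $x$ is constant on each color. Let $a_2,b_2$ be defined like $a,b$, with $c_k^2$ in place of $c_k$. Put
$$\varphi_+=\gamma\frac{b-ab_2+(b^2-b_2)\hat G}{1-ab},\qquad\varphi_-=-\gamma\frac{a-ba_2+(a^2-a_2)\hat G^{-1}}{1-ab},$$
and
$$\mathcal Pv=\Big(\varphi+X_+\varphi_++X_-\varphi_-,\ \big(x_k+\sigma_k\gamma^{-1}c_k\varphi(Rk)-c_k^2x_{k+1}\big)_k\Big).$$
The function $b^2-b_2$ vanishes off $\Sigma_-$, and $a^2-a_2$ vanishes off $\Sigma_+$. On these two sets $\db\log\hat G=T_1$. So Lemma \ref{est}(iii) gives
$$|\mathcal Pv-v|_k\le C\eta\sum_{|k'-k|\le C}|v|_{k'}.$$

We claim that $\mathcal L\mathcal Pv=0$ for constant $v$. The first component of $\mathcal Pv$ is then constant on each core and on each $D_k$. So it changes neither the $r_B$ nor the $q_s$, and the claim holds on these sets. Elsewhere $f$ is meromorphic by (\ref{small}). Let $v$ be $(1,0)$, $(0,1_{\rm black})$ or $(0,1_{\rm white})$. Substitution in (\ref{df}) shows that the variation of $f$ in the direction $\mathcal Pv$ is
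$$f,\qquad\gamma,\qquad-\gamma f^2,$$
respectively. These are meromorphic. Now differentiate the identity $\db f=(1-ab)\hat G(1+b\hat G)^{-2}\mathcal E$, using $1/f$ near the poles of $f$. Since $\mathcal E=0$, the claim follows.

The operator $\mathcal L_0$ also vanishes on constants. So in the local bound
$$\|(\mathcal L\mathcal P-\mathcal L_0)v\|_{Q_k}\le C\eta\sum_{|k'-k|\le C}|v|_{k'}$$
we may subtract any constant from $v$. This replaces $|v|_{k'}$ by $[v]_{k'}$. (The second component of $\mathcal L\mathcal P-\mathcal L_0$ is zero.) Hence $\|(\mathcal L\mathcal P-\mathcal L_0)v\|\le CL\eta\|v\|$. As $L^2\eta\to0$, Step one holds with $\mathcal L\mathcal P$ in place of $\mathcal L_0$. Therefore $\mathcal Lv+(Rh\db\theta_l,0)=(\beta,\mathsf k)$ has a solution, linear in the datum, with
$$\|v\|_0+|h|\le CL\|(\beta,\mathsf k)\|,\qquad\|v\|_0^2:=\sum_kw_k^5|v|_k^2.$$

{\bf Step three: the nonlinear problem.} On each cell, the increments of $RT_0$, $RT_1$ and $q_s$ depend holomorphically on the restriction of $v$ to nearby cells. By Lemma \ref{est} they are bounded when $|v|_{k'}\le1$ on those cells. Let $\mathcal N(v)$ be their nonlinear part. Cauchy's estimate and $w_k^7\le w_k^{10}$ give
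$$\|\mathcal N(v)-\mathcal N(v')\|\le CL(\|v\|_0+\|v'\|_0)\|v-v'\|_0$$
for small $v,v'$. The datum $(-R\tau,0)$ has norm $O(LR^{-0.3})$. The contraction principle gives a solution with $\|v\|_0+|h|\le CL^2R^{-0.3}$, which implies (\ref{decay}). $\Box$

\section{Proofs of the main theorems}
\pf{Theorem \ref{t1}} Suppose first that $|u-S_Z|\le C_1$. On a disc $B(z_0,r)$ at distance at least $d$ from $Z$, the function $u+\frac14e^{-C_1}|z-z_0|^2$ is superharmonic. So $r^2\le8C_1e^{C_1}$. The averages of $u$ over $\partial B(p,d/2)$ and $\partial B(p,d/4)$ differ by $2n_p\log2+O(d^2e^{C_1})$, so the $n_p$ are bounded. This proves (\ref{dense}).

Now assume (\ref{dense}), and fix $R=R(H,N)$ large. List the cells along a spiral $j_1,j_2,\dots$, so that consecutive cells are adjacent. We construct pairs $(G^m,c^m)$ that satisfy (\ref{small}), have reversals only in $D_{j_1},\dots,D_{j_m}$, and obey
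$$q_s(G^m)=0,\qquad\mathcal E(G^m,c^m)=-\sum_{k>m}h^m_k\db\theta_{j_k},\qquad h_k^m\in\mathcal H_{j_k}.$$
For $m=0$ take $(G_0,0)$ from Proposition \ref{first}.

Given the pair with index $m-1$, apply Lemma \ref{syn} in $D_{j_m}$ with $h=h_m^{m-1}$. This does not change the $q_s$. Then apply Proposition \ref{corr} with $l=j_{m+1}$, and call the correction $v^m$. The error term of the cell $j_m$ has now disappeared. That of $j_{m+1}$ has changed by at most $R^{-0.29}$, and the others are unchanged. So each error term is altered at most once before its removal, and its norm stays below $R^{1.01}$. For every cell $k$, (\ref{decay}) gives
\begin{equation}\label{sum}
\sum_m|v^m|_k\le R^{-0.29}\sum_{l\in\mathbb Z[i]}(1+|k-l|)^{-5/2}\le CR^{-0.29}\le\eta.
\end{equation}
Thus (\ref{small}) persists and the induction continues.

By (\ref{sum}) the corrections converge in $C^1$ on every cell, and each cell receives one reversal. The limit $(G,c)$ is admissible and satisfies $\mathcal E(G,c)=0$ and $q_s(G)=0$. Proposition \ref{red} gives a solution with (\ref{bound}). $\Box$

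\medskip
\pf{Theorem \ref{t2}} The signs $\sigma_{p_j}$ were prescribed arbitrarily, and no constant depends on them. They are never reversed, since $p_j\notin D_j$. Let $p=p_j$, and consider the value at $p$ of
$$\frac{f''}{f'}-\frac{n_p}{z-p},$$
computed after a M\"obius map that makes $f(p)$ finite. Since $f'(p)=0$, this number depends only on the equivalence class. So we may compute it for $Ae^g$, and we get $g'(p)+V'(p)/V(p)$ with $V=(A'+g'A)/(z-p)^{n_p}$.

By Lemma \ref{ord}, $V$ has no zero in $B(p,2)$, and $|V|$ is comparable to $|g'(p)|$ on $\partial B(p,1)$. Hence $V'(p)/V(p)=O(1)$, and our invariant equals $\sigma_p\Omega(p)+O(L)$. As $|\Omega(p)|\ge\delta R$, it determines $\sigma_p$. Different sequences $(\sigma_{p_j})$ therefore give inequivalent solutions. $\Box$

\medskip
\pf{Theorem \ref{t3}} Under (\ref{dense}), take $f$ as constructed above. By (\ref{bound}) its spherical derivative is bounded, and it is bounded below outside the discs $B(p,d/4)$. So the translates of $f$ form a normal family with no constant limit.

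Conversely, let $f$ be of the first category with the given critical divisor, and define $u$ by (\ref{liou}). Any sequence of translates $f(\cdot+z_k)$ has a subsequence with a nonconstant limit. Along it the critical divisors converge by Hurwitz's theorem, and $(u-S_Z)(z_k)$ has a finite limit. So $u$ is a bounded solution, and Theorem \ref{t1} gives (\ref{dense}). $\Box$

\section{Appendix A: Linear lemmas}
Let $\mathcal O=\mathbb Z[i]+\frac{1+i}2$. Let $\ell^2_t$ be the space of sequences with $\sum(1+|o|)^{2t}|\xi_o|^2<\infty$. Note that $\ell^2_{7/2}\subset\ell^1$.

\begin{lem}\label{runge}
Let $h$ range over the polynomials in $(z-\frac14)^{-1}$ that are $O(z^{-5})$ at infinity. Then the jets $(h(o),h'(o))_{o\in\mathcal O}$ are dense in $\ell^2_{7/2}\times\ell^2_{7/2}$.
\end{lem}

\pf{Lemma \ref{runge}} Suppose $\xi,\xi'\in\ell^2_{-7/2}$ annihilate these jets. Put $h_w(z)=(z-\frac14)^{-5}(z-w)^{-1}$. The function $w\mapsto\sum_o(\xi_oh_w(o)+\xi'_oh_w'(o))$ is holomorphic off $\mathcal O$, and all its Taylor coefficients at $w=\frac14$ vanish. So it is zero. Its principal parts then give $\xi=\xi'=0$. $\Box$

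\medskip
Below we use finitely many of these functions, chosen in terms of $N$ only. We fix $M\ge3$ larger than the orders of their poles.

\begin{lem}\label{interp}
Given a Lipschitz function $\tau$ and bounded sequences $\xi_s,\xi'_s$, there are $\psi\in C^1$ and $h_j\in\mathcal H_j$, linear in the data, such that
$$\db\psi=\tau-\sum_jh_j\db\theta_j,\qquad\psi(s)=\xi_s,\qquad\partial\psi(s)=\xi'_s,$$
$$R^{-1}|\psi|+|\nabla\psi|+R^{-1}|h_j|\le C\big(L\|\tau\|_\C+R^{-1}\sup|\xi_s|+\sup|\xi'_s|\big).$$
\end{lem}

\pf{Lemma \ref{interp}} Choose $h_j$ to cancel the first two terms of the expansion of $\mathcal C(\tau1_{Q_j})$ at infinity. Then $\sum_j(\mathcal C(\tau1_{Q_j})+(1-\theta_j)h_j)$ converges and is $O(R\|\tau\|_\C)$. Its gradient is controlled by (\ref{cz}). This reduces the lemma to the case $\tau=0$.

By Lemma \ref{runge}, choose two functions whose jets are within $1/10$ in $\ell^1$ of the two unit jets at $\frac{1+i}2$. Dilate them by $R$, translate them to each cell, multiply by $1-\theta_j$, and sum with bounded coefficients. Each $s$ is within $H$ of its corner. So for large $R$ the map from the coefficients to $(\psi(s),R\psi'(s))$ is within $1/2$ of the identity on $\ell^\infty$, and we invert it. $\Box$

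\medskip
The next estimate is of a standard type, compare \cite{mc}. We write $\langle z\rangle=1+|z|$.

\begin{lem}\label{wt}
If $\langle z\rangle^{7/2}\beta\in L^2(\C)$ and $\int z^m\beta\,d^2z=0$ for $m=0,1,2$, then
$$\|\langle z\rangle^{5/2}\mathcal C\beta\|_2+\|\langle z\rangle^{7/2}\nabla\mathcal C\beta\|_2\le C\|\langle z\rangle^{7/2}\beta\|_2.$$
\end{lem}

\pf{Lemma \ref{wt}} Schur's test with the function $|z|^{-1}$ gives $\||z|^{-1/2}\mathcal C\beta\|_2\le C\||z|^{1/2}\beta\|_2$ for every $\beta$. The moment conditions give $z^3\mathcal C\beta=\mathcal C(z^3\beta)$. Applying the inequality to $\beta$ and to $z^3\beta$ bounds the first term. For the second, apply $\|\partial\varphi\|_2=\|\db\varphi\|_2$ to dyadic cutoffs $\varphi$ of $\mathcal C\beta$ and sum. $\Box$

\begin{lem}\label{disc}
In the notation of the proof of Proposition \ref{corr}, the system
$$\mu_{n_s}e_s^{-2}\,\mathcal Dx(s)+Rh'(s)=\mathsf k_s$$
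has a solution, linear in $\mathsf k$, with $h\in\mathcal H_l$, $h=O(z^{-5})$ at infinity and $\|(0,x)\|+|h|\le C\|(0,\mathsf k)\|$.
\end{lem}

\pf{Lemma \ref{disc}} Take $l=0$. Fourier series identify $\ell^2_t$ with the Sobolev space $H^t(\mathbb T^2)$. Up to a nonvanishing factor, the symbol of $\mathcal D$ is
$$\sin\frac{t_1}2\cos\frac{t_2}2+i\cos\frac{t_1}2\sin\frac{t_2}2.$$
It vanishes only at $(0,0)$ and $(\pi,\pi)$. Near each of these points it is a smooth coordinate $\xi$ with values in $\C$.

The Fourier transform of Lemma \ref{wt} says that a function in $H^{7/2}(\C)$ with vanishing $2$-jet at $0$ equals $\xi\varphi$, where $\varphi\in H^{5/2}$ and $\bar\xi\varphi\in H^{7/2}$. The symbols of the two diagonal differences vanish at both points, so locally they are smooth combinations of $\xi$ and $\bar\xi$. Hence $\mathcal D$ has a bounded right inverse, with values in $\{\|(0,x)\|<\infty\}$, on a closed subspace of $\ell^2_{7/2}$ of finite codimension.

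Finitely supported sequences are dense. So we can write $e_s^2\mathsf k_s/\mu_{n_s}=\mathcal Dx(s)+\xi_s$, boundedly and linearly, with $(\xi_s)$ supported in a fixed finite set. The numbers $\mu_{n_s}e_s^{-2}$ take finitely many nonzero values. By Lemma \ref{runge}, for large $M$ and $R$ we can choose $h$, linearly in $(\xi_s)$, so that $Rh'(s)-\mu_{n_s}e_s^{-2}\xi_s$ has at most half the norm of $\mathsf k$. A Neumann series completes the proof. $\Box$

\begin{thebibliography}{99}
\bibitem{aw} J. Andersson, G. S. Weiss, Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem. J. Differential Equations 228 (2006).
\bibitem{bdm} D. Bartolucci, F. De Marchis, A. Malchiodi, Supercritical conformal metrics on surfaces with conical singularities. Int. Math. Res. Not. (2011).
\bibitem{bt} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory. Comm. Math. Phys. 229 (2002).
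\bibitem{bt2} D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications. J. Differential Equations 262 (2017).
\bibitem{bl} C. J. Bishop, K. Lazebnik, Prescribing the postsingular dynamics of meromorphic functions. arXiv:1807.04581.
\bibitem{cl} C. C. Chen, C. S. Lin, Mean field equation of Liouville type with singular data: topological degree. Comm. Pure Appl. Math. 68 (2015).
\bibitem{dwz} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations. arXiv:2610.10968.
\bibitem{dd} I. Daubechies, R. DeVore, Approximating a bandlimited function using very coarsely quantized data. Ann. of Math. 158 (2003).
\bibitem{duf} R. J. Duffin, Basic properties of discrete analytic functions. Duke Math. J. 23 (1956).
\bibitem{ere} A. Eremenko, Metrics of constant positive curvature with conic singularities. A survey. arXiv:2103.13364.
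\bibitem{fav} S. Ju. Favorov, Sunyer-i-Balaguer's almost elliptic functions and Yosida's normal functions. arXiv:0802.1487.
\bibitem{gold} L. Goldberg, Catalan numbers and branched coverings by the Riemann sphere. Adv. Math. 85 (1991).
\bibitem{han} B. Hanin, Pairing of zeros and critical points for random polynomials. arXiv:1601.06417.
\bibitem{jp} R. Jackiw, S.-Y. Pi, Soliton solutions to the gauged nonlinear Schr\"odinger equation on the plane. Phys. Rev. Lett. 64 (1990).
\bibitem{kr} D. Kraus, O. Roth, Critical points, the Gauss curvature equation and Blaschke products. arXiv:1109.4711.
\bibitem{kl} T. J. Kuo, C. S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup. J. Differential Geom. 103 (2016).
\bibitem{lw} C. S. Lin, C. L. Wang, Elliptic functions, Green functions and the mean field equations on tori. Ann. of Math. 172 (2010).
\bibitem{mt} S. Matsuo, M. Tsukamoto, Brody curves and mean dimension. arXiv:1110.6014.
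\bibitem{mc} R. McOwen, The behavior of the Laplacian on weighted Sobolev spaces. Comm. Pure Appl. Math. 32 (1979).
\bibitem{ol} P. Olesen, Soliton condensation in some self-dual Chern-Simons theories. Phys. Lett. B 265 (1991).
\bibitem{sch} I. Scherbak, Rational functions with prescribed critical points. Geom. Funct. Anal. 12 (2002).
\bibitem{wz} J. Wei, L. Zhang, Estimates for Liouville equation with quantized singularities. arXiv:1905.04123.
\bibitem{yos} K. Yosida, On a class of meromorphic functions. Proc. Phys.-Math. Soc. Japan 16 (1934).
\end{thebibliography}
\end{document}
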